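\documentclass[a4paper,12pt]{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\G}{\ensuremath{\mathrm{G}}}
\newcommand{\K}{\ensuremath{\mathrm{K}}}
\newcommand{\T}{\ensuremath{\mathrm{T}}}
\renewcommand{\H}{\ensuremath{\mathrm{H}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Surjective $\mathbf{H}$-Colouring over Reflexive Tournaments:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\sc Surjective $\H$-Colouring} one must decide whether an input digraph has a homomorphism onto the vertices of a fixed digraph~$\H$. Larose, Martin and Paulusma classified this problem for reflexive tournaments: it lies in \NL\ for the transitive ones and is \NP-complete for all others. Their hardness proof is a recursion over chains of subtournaments and rests on the algebraic classification of the corresponding retraction problems. We replace it by one elementary lemma and one reduction from {\sc Positive 1-in-3-SAT}, which treats all non-transitive reflexive tournaments at once. The idea is to examine a colouring only after composing it with a non-constant endomorphism of smallest image.
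\end{abstract}

\section{Introduction}\label{s-intro}

For a fixed digraph $\H$, the problem {\sc $\H$-Colouring} asks whether an input digraph $\G$ has a homomorphism to $\H$. Requiring that every vertex of $\H$ be used gives {\sc Surjective $\H$-Colouring}. Requiring instead that a given copy of $\H$ inside $\G$ be mapped identically gives {\sc $\H$-Retraction}. The first and third problems are constraint satisfaction problems, so each is in \Ptime\ or \NP-complete by the theorem of Bulatov~\cite{Bu17} and Zhuk~\cite{Zh20}. Surjectivity is a global condition and is much less well understood; see the survey~\cite{BKM12}. The difficulty is clearest when $\H$ is reflexive. Every constant map is then a homomorphism, so no gadget can force a vertex to take a particular colour.

For reflexive tournaments, Larose~\cite{La06} showed that only the transitive ones have a Taylor polymorphism. By the algebraic theory of constraint satisfaction~\cite{BJK05}, {\sc $\H$-Retraction} is therefore \NP-complete for all the others. The main result of Larose, Martin and Paulusma~\cite{LMP19} is that the same boundary governs {\sc Surjective $\H$-Colouring}: the problem is in \NL\ when $\H$ is transitive and is \NP-complete when it is not.

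Their proof first treats strongly connected $\H$. It retracts $\H$ to a subtournament that is \emph{endo-trivial}, meaning that each of its endomorphisms is constant or bijective. It then attaches cylindrical gadgets along Hamilton cycles and studies the sets of colours that these gadgets can reach. Two base cases and two general cases are combined in a recursion over a growing chain of subtournaments, which ends in a reduction from one of Larose's retraction problems. A further reduction removes the assumption of strong connectivity. The later work on quantified constraints over reflexive tournaments~\cite{LMMPSZ22} retains this scheme, and we know of no other proof of the dichotomy.

\medskip
\noindent
{\bf Our Results.}
We give a short proof of the full dichotomy of~\cite{LMP19}. Beyond elementary graph theory, it uses only the \NP-completeness of {\sc Positive 1-in-3-SAT} and, for the transitive case, the closure of \NL\ under complement.

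Let $\K$ be a strong component of $\H$ with more than one vertex, and let $\rho$ be a non-constant endomorphism of $\K$ whose image $\T$ is as small as possible. In Section~\ref{s-unary} we show that a homomorphism from a power of $\K$ to $\T$ depends on at most one coordinate. In Section~\ref{s-tour} we glue one copy of $\K^3$ to $\H$ for each clause of a formula. A surjective colouring, followed by $\rho$, selects one coordinate in each copy, and the selected coordinates form a satisfying assignment.

The recursion in~\cite{LMP19} is there because a colouring may send the chosen subtournament to a copy onto which $\H$ does not retract. We never need to know where a subtournament is sent. All we use is that the colouring is still non-constant after composition with~$\rho$.

Several ingredients have earlier sources. Lemma~\ref{l-unary} is a variant of the theorem in~\cite[Section~3]{LMP19} that endo-trivial reflexive digraphs on at least three vertices have only essentially unary polymorphisms. Like that theorem, it is proved by slicing a map into endomorphisms, but a comparison of in-neighbourhoods replaces the appeal to a lemma of Mar\'oti and Z\'adori~\cite{MZ12}. The count of strong components in Theorem~\ref{t-hard} also comes from~\cite{LMP19}. Encoding constraints by gluing direct powers is a standard technique (see~\cite{BBKO21}). Polymorphism-based gadgets for surjective problems were developed by Chen~\cite{Ch14,Ch20}, and our gadget is closest to the one in Zhuk's second hardness proof for the no-rainbow problem~\cite{Zh21}, where the diagonals of the powers are also identified. Our contribution is to take powers of the whole component $\K$ while reading the colours in $\T$.

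\section{Preliminaries}\label{s-pre}

All digraphs are finite. We write $x\to y$ when $(x,y)$ is an edge, and $[k]$ for $\{1,\ldots,k\}$. A \emph{reflexive tournament} has a loop at every vertex and exactly one edge between any two distinct vertices. In particular,
\begin{equation}\tag{$*$}\label{e-anti}
x\to y \ \text{ and } \ y\to x \quad\text{imply}\quad x=y.
\end{equation}
It is \emph{transitive} if $\to$ is a transitive relation, and hence a linear order.

A digraph is \emph{strongly connected} if each vertex can reach every other by a directed path. The \emph{strong components} of a digraph are its maximal strongly connected induced subgraphs. They can be listed so that no edge goes from a later component to an earlier one. In a tournament, each vertex then has an edge to all vertices of all later components. A non-transitive reflexive tournament contains a directed triangle, so it has a strong component with more than one vertex.

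A \emph{homomorphism} is a map between the vertex sets of two digraphs that sends edges to edges. It is an \emph{endomorphism} if the two digraphs coincide. The image of a strongly connected digraph under a homomorphism induces a strongly connected subgraph. The \emph{power} $\K^n$ has as vertices the $n$-tuples over $V(\K)$, with $(x_1,\ldots,x_n)\to(y_1,\ldots,y_n)$ whenever $x_i\to y_i$ for all $i\in[n]$. If $\K$ is reflexive and strongly connected, then so is $\K^n$, because the loops allow a walk to change one coordinate at a time. A map $f$ on $V(\K^n)$ is \emph{essentially unary} if $f(x_1,\ldots,x_n)=\phi(x_j)$ for some fixed $j\in[n]$ and some map~$\phi$. This includes the constant maps.

An instance of {\sc Positive 1-in-3-SAT} is a set $\Phi$ of \emph{clauses}, each a triple of distinct Boolean variables. It is \emph{satisfiable} if some assignment makes exactly one variable of each clause true. Deciding satisfiability is \NP-complete~\cite{Sc78} (see also \cite[Problem LO4]{GJ79}).

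\section{Essential Unarity over a Smallest Image}\label{s-unary}

Let $\K$ be a strongly connected reflexive tournament with more than one vertex. Among its non-constant endomorphisms, of which the identity is one, choose $\rho$ with the smallest image. Let $\T$ be the subtournament induced by this image. Then $\T$ is strongly connected and has more than one vertex. A homomorphism from $\K$ to $\T$ is also an endomorphism of $\K$, so by the choice of $\rho$ it is either constant or onto~$\T$.

\begin{lemma}\label{l-unary}
For $n\geq 2$, every homomorphism $f$ from $\K^n$ to $\T$ is essentially unary.
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant. Then two tuples that differ in a single coordinate have different values, and by symmetry we may take this coordinate to be the last. For $z\in V(\K^{n-1})$, put $f_z(x)=f(z,x)$. As $z\to z$, the map $f_z$ is a homomorphism from $\K$ to $\T$, so it is constant or onto. By our assumption some $f_{z_0}$ is non-constant, and hence onto. For $t\in V(\T)$, let $N(t)=\{s\in V(\T): s\to t\}$, and note that $t\in N(t)$.

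\medskip
\noindent
{\bf Claim.} \emph{Suppose that $f_z$ is onto and $z\to z'$. Then $N(f_z(x))\subseteq N(f_{z'}(x))$ for all $x\in V(\K)$, and $f_{z'}$ is onto.}

\medskip
\noindent
\emph{Proof of Claim.} Let $s\in N(f_z(x))$. We first find a vertex $y$ with $f_z(y)=s$ and $y\to x$. If $s=f_z(x)$, take $y=x$. Otherwise take any $y$ with $f_z(y)=s$. An edge $x\to y$ would give $f_z(x)\to s$, contrary to~\eqref{e-anti}, so $y\to x$. Now $(z,y)\to(z',x)$, and applying $f$ gives $s\to f_{z'}(x)$. This proves the inclusion.

In particular, $f_z(x)\to f_{z'}(x)$ for all $x$. If $f_{z'}$ were constant with value $c$, then every vertex of $\T$ would have an edge to $c$, since $f_z$ is onto. By~\eqref{e-anti}, no other vertex of $\T$ could be reached from $c$, although $\T$ is strongly connected. Hence $f_{z'}$ is onto, and the claim is proved.

\medskip
Fix $x\in V(\K)$ and $z\in V(\K^{n-1})$, and apply the claim along a directed walk in $\K^{n-1}$ from $z_0$ to $z$ and back to $z_0$. We obtain
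\[
N(f_{z_0}(x))\subseteq N(f_z(x))\subseteq N(f_{z_0}(x)).
\]
Thus $f_{z_0}(x)\to f_z(x)\to f_{z_0}(x)$, and~\eqref{e-anti} gives $f(z,x)=f_{z_0}(x)$.
\end{proof}

\noindent
{\bf Remark~1.}
The target $\T$ cannot be replaced by $\K$, even for surjective~$f$. Let $\K$ have the vertices $(i,a)\in\mathbb{Z}_3^2$, with $(i,a)\to(i',a')$ if $i'=i+1$, or if $i'=i$ and $a'\in\{a,a+1\}$. Then $f((i,a),(j,b))=(i,j)$ is a homomorphism from $\K^2$ onto $\K$ that depends on both arguments. Composing it with $\rho(i,a)=(i,0)$ removes the dependence on the second.

\section{The Dichotomy}\label{s-tour}

\subsection{The Gadget}

Let $\H$ be a non-transitive reflexive tournament, and list its strong components as $\H_1,\ldots,\H_k$ with all edges between them going forwards. Fix a component $\K=\H_p$ with more than one vertex, and let $\rho$ and $\T$ be as in Section~\ref{s-unary}.

Given an instance $\Phi$ of {\sc Positive 1-in-3-SAT}, we define a digraph $\G_\Phi$. Start with $\H$. For every variable $u$ occurring in $\Phi$ and every ordered pair of distinct vertices $x,y\in V(\K)$, create a vertex $u_{xy}$. For every clause $C=(u,v,w)$, add a copy $\K^3_C$ of $\K^3$, and in this copy make the identifications
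\[
(x,x,x)=x,\qquad (x,y,y)=u_{xy},\qquad (y,x,y)=v_{xy},\qquad (y,y,x)=w_{xy}
\]
for all distinct $x,y\in V(\K)$. Triples with three distinct entries are not identified with anything. The edges of $\G_\Phi$ are those of $\H$ and those of the copies $\K^3_C$. As $\H$ is fixed, each clause contributes a constant number of vertices and edges, and $\G_\Phi$ can be built in polynomial time.

\subsection{Hardness for Non-Transitive Tournaments}

\begin{theorem}\label{t-hard}
{\sc Surjective $\H$-Colouring} is \NP-complete for every non-transitive reflexive tournament $\H$.
\end{theorem}

\begin{proof}
Membership in \NP\ is clear. We show that $\Phi$ is satisfiable if and only if $\G_\Phi$ has a surjective homomorphism to $\H$.

\medskip
(Forwards.) Take a satisfying assignment. Map $\H$ by the identity, and map each $\K^3_C$ to $\K$ by projecting to the position of the true variable of $C$. These homomorphisms respect the identifications: in every copy that contains them, $(x,x,x)$ goes to $x$, while $u_{xy}$ goes to $x$ if $u$ is true and to $y$ if $u$ is false. Together they form a homomorphism from $\G_\Phi$ onto $\H$.

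\medskip
(Backwards.) Let $h$ be a homomorphism from $\G_\Phi$ onto $\H$. Let $W_p$ consist of the vertices of $\K$ and of all the copies $\K^3_C$, and let $W_i=V(\H_i)$ for $i\neq p$. These $k$ sets partition $V(\G_\Phi)$. Each induces a strongly connected subgraph; for $W_p$ this holds because every $\K^3_C$ is strongly connected and contains $\K$. Hence $h$ maps each $W_i$ into a single component $\H_{\tau(i)}$. Since $h$ is surjective, $\tau$ is a permutation of $[k]$. For $i<j$ there is an edge from $W_i$ to $W_j$, so $\tau(i)\leq\tau(j)$. Therefore $\tau$ is the identity, and by surjectivity $h(W_p)=V(\K)$.

It follows that $g=\rho\circ h$ is defined on $W_p$ and maps it homomorphically onto $\T$. By Lemma~\ref{l-unary}, the value of $g$ at a triple of $\K^3_C$ is determined by the entry in a single position $j_C\in[3]$. Comparing the triple with the constant triple that has the same entry there, we get
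\begin{equation}\label{e-select}
g(x_1,x_2,x_3)=g(x_{j_C})\qquad\text{for all $(x_1,x_2,x_3)$ in $\K^3_C$},
\end{equation}
where on the right $x_{j_C}$ is a vertex of $\K$. So every value of $g$ is already taken on $\K$. As $\T$ has more than one vertex, we can fix $a,b\in V(\K)$ with $g(a)\neq g(b)$.

Declare a variable $u$ true if $g(u_{ab})=g(a)$, and false otherwise. For a clause $C=(u,v,w)$, the vertices $u_{ab}$, $v_{ab}$, $w_{ab}$ are the triples $(a,b,b)$, $(b,a,b)$, $(b,b,a)$ of $\K^3_C$. Exactly one of these has $a$ in position $j_C$. By~\eqref{e-select}, $g$ sends that one to $g(a)$ and the other two to $g(b)$. Hence exactly one variable of $C$ is true.
\end{proof}

\subsection{Transitive Tournaments}

In~\cite{LMP19} the transitive case is deduced from the theorem of Dalmau and Krokhin~\cite{DK08} on majority polymorphisms. It can also be seen directly.

\begin{lemma}\label{l-easy}
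{\sc Surjective $\H$-Colouring} is in \NL\ for every transitive reflexive tournament $\H$.
\end{lemma}

\begin{proof}
We may take $\H$ to be $([n],\leq)$. We claim that a digraph $\G$ maps onto $\H$ exactly when it has at least $n$ strong components. The condition is necessary, as a homomorphism to $\H$ is constant on each strong component. For sufficiency, list the components of $\G$ with all edges between them going forwards, and send the $i$th component to $\min(i,n)$.

To test the condition, guess $n$ vertices of $\G$ and verify, for each pair, that one of the two cannot reach the other. Here $n$ is a constant, and directed non-reachability is in \NL\ by the theorem of Immerman~\cite{Im88} and Szelepcs\'enyi~\cite{Sz88}.
\end{proof}

Theorem~\ref{t-hard} and Lemma~\ref{l-easy} together give the dichotomy.

\begin{corollary}[Larose, Martin and Paulusma~\cite{LMP19}]
For a reflexive tournament $\H$, the problem {\sc Surjective $\H$-Colouring} belongs to \NL\ when $\H$ is transitive, and is \NP-complete in every other case.
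\end{corollary}

\section{Conclusion}\label{s-con}

The digraph $\G_\Phi$ contains $\H$ as an induced subgraph, and the homomorphism that we built from a satisfying assignment is the identity on $\H$. Since every retraction is surjective, the same reduction shows that {\sc $\H$-Retraction} is \NP-complete for every non-transitive reflexive tournament. This consequence of~\cite{La06}, on which the original proof depends, is thus recovered along the way.

Larose, Martin and Paulusma point to reflexive digraphs satisfying~\eqref{e-anti} as the natural setting for extending their methods. The proof of Lemma~\ref{l-unary} goes beyond~\eqref{e-anti} and strong connectivity in just one step, where $y\to x$ is inferred from the absence of the edge $x\to y$. We do not know whether that step can be avoided. If it can, then {\sc Surjective $\H$-Colouring} is \NP-complete for every strongly connected reflexive digraph $\H$ that satisfies~\eqref{e-anti} and has more than one vertex.

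\end{document}
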